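\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,mathtools}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\rC}{\operatorname{C}}
\newcommand{\rE}{\operatorname{E}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cr}{\rC^*_\lambda}
\newcommand{\hj}{\widehat{\jmath}}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
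\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[A topological factor theorem for arbitrary products]{A noncommutative topological factor theorem for lattices in arbitrary products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46L55, 22D25, 22E40, 37B05}
\keywords{Intermediate $\rC^*$-subalgebras, boundary actions, lattices in products, $\rC^*$-simplicity, approximation property, hyperbolic groups}

\begin{abstract}
Let $\Gamma$ be a lattice in a product of at least two locally compact groups, and let $X$ be a product of boundaries of the factors. Under a topological freeness assumption, we show that the canonical expectation preserves every $\rC^*$-algebra between $\Cr(\Gamma)$ and $\rC(X)\rtimes_r\Gamma$, and maps it onto the functions on a product of equivariant quotients. If the action factors through a locally compact group with the approximation property, every such algebra is a crossed product. This extends a theorem of Houdayer and Le Bars: we make no rank-one or density assumption, and $\Gamma$ itself need not have the approximation property. For lattices in products of hyperbolic groups, we determine exactly when the classification holds. Finally, we construct an irreducible cocompact lattice showing that the approximation hypothesis cannot be omitted.
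\end{abstract}

\maketitle

\section{Introduction}

Margulis's factor theorem says that an irreducible higher-rank lattice has the same measurable quotients of the Furstenberg boundary as the ambient semisimple group \cite{Ma91}. Dani proved the analogue for continuous quotients \cite{Da84}. When the ambient group is a product, the measurable theorem does not depend on Lie theory: Bader and Shalom established it for irreducible lattices in products of general locally compact groups \cite{BS06}. Boutonnet and Houdayer later obtained a version of their theorem for von Neumann algebras \cite{BH23}.

Houdayer and Le Bars recently proved a $\rC^*$-algebraic factor theorem for products of rank-one boundaries \cite{HLB26}. Here we extend it to arbitrary locally compact factors and arbitrary boundaries, and we examine which of the remaining hypotheses are needed.

Fix $n\geq2$ and put $N=\{1,\ldots,n\}$. For $i\in N$, let $G_i$ be a second countable locally compact group acting continuously, with kernel $K_i$, on a compact metrizable space $X_i$ with more than one point. We assume throughout that $X_i$ is a \emph{$G_i$-boundary}, that is, the action is minimal and strongly proximal. For $I\subset N$, let $G_I$ and $X_I$ be the corresponding subproducts. We write $G=G_N$, $X=X_N$ and $\hj=N\setminus\{j\}$.

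Let $\Gamma$ be a countable group. We call a homomorphism $p:\Gamma\to G$ \emph{cofinite} if $G/\overline{p(\Gamma)}$ carries a $G$-invariant probability measure. Inclusions of lattices and of countable dense subgroups are examples. We fix a cofinite homomorphism, denote its components by $p_I:\Gamma\to G_I$, and let $\Lambda$ be the kernel of $\Gamma\curvearrowright X$. An \emph{intermediate algebra} is a $\rC^*$-algebra $\mathcal D$ with
\[
\Cr(\Gamma)\subset\mathcal D\subset\mathcal A:=\rC(X)\rtimes_r\Gamma.
\]
The canonical expectation is $\rE:\mathcal A\to\rC(X)$. We identify a $\Gamma$-factor $Y_i$ of $X_i$ with the invariant subalgebra $\rC(Y_i)\subset\rC(X_i)$, and order factors by inclusion. If $p_i(\Gamma)$ is dense in $G_i$, these are just the $G_i$-factors.

In \cite{HLB26}, every $G_i\curvearrowright X_i$ is a \emph{rank-one boundary action}: $X_i$ is infinite, the action is $2$-transitive, and some element has north--south dynamics. The main theorem there states that the intermediate algebras are the algebras $\rC(X_S)\rtimes_r\Gamma$, $S\subset N$, provided that $\Gamma$ is a lattice and
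\begin{enumerate}[\rm (H1)]
\item $\Gamma$ has dense image in each $G_i/K_i$;
\item $\Gamma$ has the approximation property (AP) of Haagerup and Kraus;
\item $\Gamma$ acts topologically freely on each $X_i$.
\end{enumerate}

We replace (H2) by a condition on the action. An action $\Gamma\curvearrowright Z$ \emph{factors through an {\rm(AP)} group} if it is induced by a homomorphism from $\Gamma$ to a second countable locally compact group with (AP) that acts continuously on $Z$. For $Z=X_i$, this holds as soon as one of $\Gamma$, $G_i$ and $G_i/K_i$ has (AP).

\begin{maintheorem}\label{thm:A}
Assume that $\Gamma/\Lambda$ acts topologically freely on $X_{\hj}$ for every $j\in N$. The following are equivalent, and they hold when $\Lambda$ is trivial.
\begin{enumerate}[\rm (a)]
\item $\Gamma$ is $\rC^*$-simple.
\item $\rE(\mathcal D)\subset\mathcal D$ for every intermediate algebra $\mathcal D$.
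\item For every intermediate algebra $\mathcal D$, there are $\Gamma$-factors $Y_i$ of $X_i$ with
\[
\rE(\mathcal D)=\mathcal D\cap\rC(X)=\rC(Y_1\times\cdots\times Y_n).
\]
\end{enumerate}
If each action $\Gamma\curvearrowright X_i$ factors through an {\rm(AP)} group, they are also equivalent to the following.
\begin{enumerate}[\rm (a)]
\setcounter{enumi}{3}
\item The map
\[
(Y_1,\ldots,Y_n)\longmapsto\rC(Y_1\times\cdots\times Y_n)\rtimes_r\Gamma
\]
is an order isomorphism from the tuples of $\Gamma$-factors of $X_1,\ldots,X_n$ onto the intermediate algebras.
\end{enumerate}
\end{maintheorem}

Under (H1) and $2$-transitivity, the only factors of $X_i$ are $X_i$ and a point. Thus Theorem~\ref{thm:A} contains the main theorem of \cite{HLB26}. It also says more about rank-one boundary actions: (H3) reduces to faithfulness, and (H2) can be deleted except possibly for actions on Cantor sets that do not come from trees.

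\begin{maincorollary}\label{cor:B}
Assume that each $G_i\curvearrowright X_i$ is a rank-one boundary action and that {\rm(H1)} holds. For each $i$, assume that either $X_i$ is not totally disconnected, or $X_i$ is the space of ends of a locally finite tree on which $G_i$ acts continuously. If $\Gamma$ acts faithfully on every $X_{\hj}$, then
\[
S\longmapsto\rC(X_S)\rtimes_r\Gamma
\]
is an order isomorphism from the subsets of $N$ onto the intermediate algebras. The faithfulness assumption is automatic if $\Gamma<G$ is a lattice and every $K_i$ is trivial.
\end{maincorollary}

For example, the $S$-arithmetic lattice $\SO_{6,1}(\Z[\sqrt2,1/3])$ fails (AP), and its action on $S^5\times S^5$ has exactly four intermediate algebras (Example~\ref{ex:so61}). The last sentence of the corollary removes the topological freeness hypothesis from the theorem on trees in \cite[Theorem~5.1]{HLB26}, for groups $G_i$ acting faithfully on the ends.

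For hyperbolic factors, one condition is both necessary and sufficient.

\begin{maintheorem}\label{thm:C}
Let each $G_i$ be a nonamenable hyperbolic locally compact group with Gromov boundary $X_i$, and let $\Gamma<G$ be any lattice. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item Every intermediate algebra equals $\rC(Y)\rtimes_r\Gamma$ for some $\Gamma$-factor $Y$ of $X$.
\item $\Gamma$ acts faithfully on $X_{\hj}$ for every $j\in N$.
\end{enumerate}
When they hold, the intermediate algebras are classified as in Theorem~\ref{thm:A}{\rm(d)}.
\end{maintheorem}

If no $G_i$ has a nontrivial compact normal subgroup, condition (ii) says that $\Gamma\cap G_j=\{e\}$ for all $j$. The theorem applies to uniform and nonuniform lattices acting on products of trees, hyperbolic buildings and rank-one symmetric spaces. No transitivity on the boundary is required.

\subsection*{Relation to earlier work}
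Properties (b) and (i) above are called \emph{almost reflecting} and \emph{reflecting} in \cite{AGG24}. The usual way to pass from the first to the second is Suzuki's reconstruction theorem \cite[Proposition~3.4]{Su17}, which assumes (AP) for $\Gamma$. Theorem~\ref{thm:reconstruction} below extends its commutative case to actions that factor through an (AP) group.

Other correspondences for intermediate algebras rely on freeness of the base action \cite{Su20} or on averaging over a large kernel \cite{Am21}. We use the latter idea to deal with $\Lambda$. That ideals of $\Cr(\Gamma)$ produce intermediate algebras which are not crossed products was observed by Amrutam, Glasner and Glasner \cite{AGG23}, and the implication (b)$\Rightarrow$(a) is a variant of their construction. Amrutam and Jiang proved a topological intermediate factor theorem for products of discrete groups \cite{AJ24}; see \cite{AJZ26} for related results on von Neumann algebras.

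For cocompact lattices in products of biregular trees, topological freeness follows from injectivity of the projections by \cite[Proposition~6.4]{BBHP22}. Le Boudec showed that non-free extremely proximal actions restrict lattice embeddings into products \cite{LB21}. Proposition~\ref{prop:freeness} is a tool of the same kind.

\subsection*{Idea of the proof}
We follow the strategy of \cite{HLB26}: conjugate by elements that are almost trivial in some coordinates and contracting in the others, so as to place slices of $\rE(\mathcal D)$ inside $\mathcal D$. In \cite{HLB26} such elements come from Poincar\'e recurrence for a north--south element. For a general boundary, we build instead a sequence $(g_k)$ such that all the elements $g_k^{-1}g_l$ with $k<l$ contract a given measure, and apply Khintchine's recurrence argument. The Hahn--Banach theorem lets us treat one measure at a time, as in the theory of $\rC^*$-simplicity \cite{KK17,BKKO17,Ha17}. The splitting of $\rE(\mathcal D)$ comes out of the same argument, so no commutative factor theorem is needed.

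For the reconstruction, suppose that the action factors through $H$. We use multipliers pulled back from the Fourier algebra of $H$. They need not decay on $\Gamma$. However, compact subsets of $H$ act equicontinuously, and this allows a partition of unity to take the place of finite Fourier support.

One would like (d) to hold with no approximation hypothesis at all. This is false, even for cocompact lattices. Call a boundary $Z$ \emph{extreme} if it is infinite and every proper closed subset can be translated into every nonempty open subset. Rank-one boundary actions are extreme.

\begin{maintheorem}\label{thm:D}
There are totally disconnected groups $G_1,G_2$, extreme boundaries $X_1,X_2$ and a cocompact lattice $\Gamma<G_1\times G_2$ with the following properties. Both projections of $\Gamma$ are dense, $\Gamma$ acts topologically freely on $X_1$ and on $X_2$, and some intermediate algebra is not of the form $\rC(Y)\rtimes_r\Gamma$.
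\end{maintheorem}

Two cases remain undecided. We do not prove (d) for the full Furstenberg boundary when some $G_i$ is a simple Lie group of rank at least two. By \cite[Section~6]{HLB26}, that would imply the invariant translation approximation property for the lattice, which to our knowledge is open. Nor do we know whether an approximation hypothesis is needed for general rank-one boundary actions on Cantor sets; the actions in Theorem~\ref{thm:D} are not transitive.

\subsection*{AI statement}
This article was written by an AI system and has not been refereed.

\tableofcontents

\section{Recurrence for products of boundaries}\label{sec:recurrence}

In this section, $\overline\Gamma$ is the closure of $p(\Gamma)$ in $G$, and $m$ is the invariant probability measure on $G/\overline\Gamma$. It has full support.

\subsection{Contraction of measures}

A compact space $Z$ is a boundary for a group exactly when, for every finite measure $\nu$ on $Z$ and every nonempty open set $W\subset Z$, the mass $g\nu(Z\setminus W)$ can be made arbitrarily small. Applying this to the marginals of a measure shows that $X_J$ is a $G_J$-boundary for every $J\subset N$.

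\begin{proposition}\label{prop:recurrence}
Let $N=I\sqcup J$. Let $U\subset G_I$ be an open identity neighborhood, let $V\subset X_J$ be nonempty and open, let $\mu\in\Prob(X_J)$ and let $0<\varepsilon<1$. Then there is $\gamma\in\Gamma$ such that
\[
p_I(\gamma)\in U\qquad\text{and}\qquad\gamma\mu(V)>1-\varepsilon.
\]
In particular, $X_J$ is a $\Gamma$-boundary.
\end{proposition}

\begin{proof}
Both conditions define open subsets of $G$, so it suffices to satisfy them with an element of $\overline\Gamma$. Fix $z\in V$. Choose an open set $W\ni z$ and a compact identity neighborhood $B=B_I\times B_J$ with $B_I^{-1}B_I\subset U$ and $B_J^{-1}W\subset V$. Let $A$ be the image of $B$ in $G/\overline\Gamma$ and let $\sigma:A\to B$ be a Borel section. Put
\[
c=m(A)>0,\qquad \eta=\varepsilon c^2/2<1,\qquad
\nu=\delta_z+\int_A\sigma(w)\mu\,dm(w).
\]

We choose $g_1=e,g_2,g_3,\ldots\in G_J$ inductively, keeping the open sets $W_l=\bigcap_{k<l}g_kW$ nonempty. Given $W_l\neq\varnothing$, take $g_l$ with $g_l\nu(X_J\setminus W_l)<\eta$. Since $\nu(\{z\})\geq1$, we have $g_lz\in W_l$. Hence $g_lz\in W_{l+1}$, and the induction continues. By construction,
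\begin{equation}\label{eq:differences}
g_k^{-1}g_l\nu(X_J\setminus W)<\eta\qquad(k<l).
\end{equation}

For every $M$, the Cauchy--Schwarz inequality gives
\[
\sum_{k,l\leq M}m(g_kA\cap g_lA)\geq M^2c^2.
\]
Taking $M>2/c$, we find $k<l$ with $m(g_kA\cap g_lA)\geq c^2/2$. Put $g=g_k^{-1}g_l$ and $A_0=A\cap g^{-1}A$, so that $m(A_0)\geq c^2/2$. By \eqref{eq:differences},
\[
\int_{A_0}g\sigma(w)\mu(X_J\setminus W)\,dm(w)<\eta\leq\varepsilon\, m(A_0).
\]
Thus $g\sigma(w)\mu(W)>1-\varepsilon$ for some $w\in A_0$. The element $h=\sigma(gw)^{-1}g\sigma(w)$ lies in $\overline\Gamma$. Its $G_I$-component lies in $B_I^{-1}B_I\subset U$, and $h\mu(V)>1-\varepsilon$ because $\sigma(gw)^{-1}W\subset V$.
\end{proof}

We record a standard consequence.

\begin{lemma}\label{lem:normal}
A normal subgroup of $\Gamma$ that preserves a probability measure on $X_j$ acts trivially on $X_j$.
\end{lemma}

\begin{proof}
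Its invariant probability measures form a nonempty closed $\Gamma$-invariant set. By Proposition~\ref{prop:recurrence}, this set contains every Dirac mass.
\end{proof}

\subsection{Extreme boundaries and topological freeness}

An extreme boundary has no isolated points, since every nonempty open set contains a translate of a two-point set. The next lemma is proved like \cite[Proposition~2.1]{HLB26}.

\begin{lemma}\label{lem:extreme}
Suppose that $X_k$ is extreme. Let $U\subset G_{\widehat k}$ be an open identity neighborhood, let $L\subsetneq X_k$ be closed and let $V\subset X_k$ be nonempty and open. Then some $\gamma\in\Gamma$ satisfies $p_{\widehat k}(\gamma)\in U$ and $\gamma L\subset V$.
\end{lemma}

\begin{proof}
Choose a nonempty open set $W$ with $\overline W\subset V$ and $L\cup\overline W\neq X_k$. Let $L'\neq X_k$ be a closed neighborhood of $L\cup\overline W$, and take $g\in G_k$ with $gL'\subset W$. Then $g^lL'\subset W$ for all $l\geq1$. Let $B=B'\times B''\subset G_{\widehat k}\times G_k$ be an identity neighborhood such that
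\[
(B')^{-1}B'\subset U,\qquad B''L\subset L',\qquad (B'')^{-1}W\subset V.
\]
Poincar\'e recurrence on $G/\overline\Gamma$ gives $l\geq1$ and $b_1,b_2\in B$ with $b_2^{-1}g^lb_1\in\overline\Gamma$. This element satisfies both conditions. They are open, so an element of $\Gamma$ satisfies them too.
\end{proof}

\begin{proposition}\label{prop:freeness}
Suppose that every $X_i$ is extreme and that every action $\Gamma\curvearrowright X_{\hj}$ has kernel $\Lambda$. Then $\Gamma/\Lambda$ acts topologically freely on every $X_{\hj}$.
\end{proposition}

\begin{proof}
Call $t\in\Gamma$ \emph{$j$-singular} if it acts nontrivially on $X_j$ and fixes pointwise a nonempty open set $O_i\subset X_i$ for each $i\neq j$. Suppose that some $t\notin\Lambda$ fixes a nonempty open subset of some $X_{\hj}$ pointwise. Either $t$ is $j$-singular, or it is trivial on $X_j$. In the second case, it is $j'$-singular for any $j'$ such that it is nontrivial on $X_{j'}$. It therefore suffices to rule out singular elements.

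Fix $j$, and suppose that $t$ is $j$-singular and acts nontrivially on as few coordinates as possible. Since $t\notin\Lambda$, it acts nontrivially on $X_k$ for some $k\neq j$. Put $L=X_k\setminus O_k$. We look for $s\in\Gamma$ such that
\begin{enumerate}[\rm (1)]
\item $t$ and $sts^{-1}$ do not commute on $X_j$;
\item $sO_i\cap O_i\neq\varnothing$ for all $i\neq j,k$;
\item $sL\subset O_k$.
\end{enumerate}
Some $s$ satisfies (1). Otherwise the normal closure of $t$ would act on $X_j$ through an abelian group and preserve a probability measure, contrary to Lemma~\ref{lem:normal}. The list imposes one open condition on each coordinate of $p(s)$. For $i\neq j$, Lemma~\ref{lem:extreme} lets us satisfy the $i$-th condition by replacing $s$ with $\gamma s$, where the other coordinates of $p(\gamma)$ are so close to the identity that the conditions already arranged persist. After $n-1$ such steps, (1)--(3) hold.

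Consider $t'=[t,sts^{-1}]$. By (3), $t$ and $sts^{-1}$ have disjoint supports in $X_k$, so $t'$ is trivial on $X_k$. It is also trivial on every coordinate on which $t$ is trivial. By (1) and (2), it is $j$-singular. This contradicts the choice of $t$.
\end{proof}

\section{Fourier reconstruction through a locally compact group}\label{sec:reconstruction}

This section does not use the product structure. Let $Z$ be a compact metrizable $\Gamma$-space and let $Y$ be a $\Gamma$-factor of $Z$.

\subsection{Elements with coefficients in a factor}

For $b\in\rC(Z)\rtimes_r\Gamma$, put $b_\gamma=\rE(bu_\gamma^*)$. Each $x\in Z$ gives a representation $\pi_x$ on $\ell^2(\Gamma)$, defined by $\pi_x(f)\delta_t=f(tx)\delta_t$ and $\pi_x(u_\gamma)=\lambda_\gamma$. We have
\begin{equation}\label{eq:entries}
\|b\|=\sup_{x\in Z}\|\pi_x(b)\|,
\qquad
\langle\pi_x(b)\delta_t,\delta_s\rangle=b_{st^{-1}}(sx).
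\end{equation}
Set
\[
\mathcal F_Y=\{b\in\rC(Z)\rtimes_r\Gamma\mid b_\gamma\in\rC(Y)\text{ for all }\gamma\in\Gamma\}.
\]
By \eqref{eq:entries}, $b\in\mathcal F_Y$ if and only if $\pi_x(b)$ depends only on the image of $x$ in $Y$. Hence $\mathcal F_Y$ is a $\rC^*$-algebra containing $\rC(Y)\rtimes_r\Gamma$.

\begin{theorem}\label{thm:reconstruction}
If $\Gamma\curvearrowright Z$ factors through an {\rm(AP)} group, then $\mathcal F_Y=\rC(Y)\rtimes_r\Gamma$ for every $\Gamma$-factor $Y$ of $Z$.
\end{theorem}

\subsection{Multipliers and partitions of unity}

Let $q:\Gamma\to H$ induce the action, where $H$ has (AP). Closed subgroups inherit (AP) \cite{HK94}, so we may assume that $q(\Gamma)$ is dense. Then $\rC(Y)$ is $H$-invariant, and $Z\to Y$ is $H$-equivariant. We fix a left Haar measure and write $sh$ for $q(s)h$.

Let $A(H)$ be the Fourier algebra and $M_0A(H)$ the space of its completely bounded multipliers. For $\varphi\in M_0A(H)$, the kernel $(g,h)\mapsto\varphi(gh^{-1})$ is a Schur multiplier of norm at most $\|\varphi\|_{M_0A}$ \cite{BF84}. By \eqref{eq:entries}, the formula
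\[
m_\varphi(fu_\gamma)=\varphi(q(\gamma))fu_\gamma
\]
defines an operator on $\rC(Z)\rtimes_r\Gamma$ with $\|m_\varphi\|\leq\|\varphi\|_{M_0A}$.

\begin{lemma}\label{lem:smoothing}
For every $\varphi\in A(H)$, we have $m_\varphi(\mathcal F_Y)\subset\rC(Y)\rtimes_r\Gamma$.
\end{lemma}

\begin{proof}
By linearity and density, we may assume that
\[
\varphi(g)=\int_H\zeta(h)\eta(g^{-1}h)\,dh,
\qquad \zeta,\eta\in\rC_c(H),\quad\|\zeta\|_2=\|\eta\|_2=1.
\]
For $h\in H$, let $M_h$ and $M'_h$ be the operators on $\ell^2(\Gamma)$ of multiplication by $s\mapsto\zeta(sh)$ and $s\mapsto\eta(sh)$. Let $P_h$ be the projection onto $\ell^2(\{s\mid sh\in\supp\zeta\})$, so that $M_h=M_hP_h$. For $v\in\ell^2(\Gamma)$, left invariance gives
\[
\int_H\|M_h^*v\|^2\,dh=\int_H\|M'_hv\|^2\,dh=\|v\|^2.
\]
By Cauchy--Schwarz, every bounded weakly continuous family of operators $(T_h)$ therefore satisfies
\begin{equation}\label{eq:integral}
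\Bigl\|\int_HM_hT_hM'_h\,dh\Bigr\|\leq\sup_{h\in H}\|P_hT_h\|,
\end{equation}
the integral being taken weakly. Comparing matrix entries, we also get
\begin{equation}\label{eq:multiplier}
\pi_x(m_\varphi(b))=\int_HM_h\pi_x(b)M'_h\,dh.
\end{equation}

For $b\in\rC(Z)\rtimes_r\Gamma$, define a pseudometric on $Z$ by
\[
d_b(x,x')=\sup_{h\in H}\|P_h(\pi_{hx}(b)-\pi_{hx'}(b))\|.
\]
If $b=fu_\gamma$, then $d_b(x,x')\leq\sup_{g\in\supp\zeta}|f(gx)-f(gx')|$. As $\supp\zeta$ is compact, $d_b$ is continuous. Since $d_{b+b'}\leq d_b+d_{b'}$ and $d_b\leq2\|b\|$, the same holds for every $b$.

Now fix $a\in\mathcal F_Y$ and $\varepsilon>0$. The pseudometric $d_a$ vanishes on pairs with the same image in $Y$, so it descends to a continuous pseudometric on $Y$. Hence there are a finite partition of unity $(\phi_k)$ in $\rC(Y)$ and points $x_k\in Z$ such that $d_a(x,x_k)<\varepsilon$ whenever $\phi_k(x)>0$. Define a linear map on finite Fourier sums by
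\[
\Phi(fu_\gamma)=\Bigl(\sum_k\int_H\zeta(h)\eta(\gamma^{-1}h)f(hx_k)\,(h\cdot\phi_k)\,dh\Bigr)u_\gamma
\in\rC(Y)u_\gamma.
\]
After the substitution $h\mapsto sh$, the $(s,t)$-entry of $\pi_x(\Phi(b))$ becomes
\[
\sum_k\int_H\zeta(sh)\eta(th)\,b_{st^{-1}}(shx_k)\,\phi_k(h^{-1}x)\,dh.
\]
In other words,
\begin{equation}\label{eq:Phi}
\pi_x(\Phi(b))=\int_HM_h\Bigl(\sum_k\phi_k(h^{-1}x)\pi_{hx_k}(b)\Bigr)M'_h\,dh.
\end{equation}
By \eqref{eq:integral}, $\Phi$ extends to a contraction from $\rC(Z)\rtimes_r\Gamma$ to $\rC(Y)\rtimes_r\Gamma$, and \eqref{eq:Phi} holds for all $b$. Subtract \eqref{eq:multiplier} from \eqref{eq:Phi} and write $x=h(h^{-1}x)$. Then \eqref{eq:integral} gives
\[
\|\pi_x(\Phi(a)-m_\varphi(a))\|
\leq\sup_{h\in H}\sum_k\phi_k(h^{-1}x)\,d_a(x_k,h^{-1}x)\leq\varepsilon
\]
for every $x\in Z$. Thus $m_\varphi(a)$ lies within $\varepsilon$ of $\rC(Y)\rtimes_r\Gamma$.
\end{proof}

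\begin{proof}[Proof of Theorem~\ref{thm:reconstruction}]
Let $Q(H)$ be the norm closure of $L^1(H)$ in $M_0A(H)^*$. By definition, (AP) means that $1$ lies in the $\sigma(M_0A(H),Q(H))$-closure of $A(H)$. Point evaluations need not belong to $Q(H)$, so we regularize by convolution, as in \cite{HK94}. Fix a probability density $\theta\in\rC_c(H)$. The map $\varphi\mapsto\theta*\varphi$ is a contraction of $M_0A(H)$ that preserves $A(H)$ and fixes $1$.

Let $\omega$ be a bounded functional on $\rC(Z)\rtimes_r\Gamma$ vanishing on $\rC(Y)\rtimes_r\Gamma$. For each $b$, the functional
\[
\ell_b(\varphi)=\omega(m_{\theta*\varphi}(b))
\]
on $M_0A(H)$ has norm at most $\|\omega\|\|b\|$. If $b=fu_\gamma$, then $\ell_b(\varphi)=\omega(b)(\theta*\varphi)(q(\gamma))$, which is integration of $\varphi$ against a function in $\rC_c(H)$. By linearity and density, $\ell_b\in Q(H)$ for every $b$.

For $a\in\mathcal F_Y$, Lemma~\ref{lem:smoothing} shows that $\ell_a$ vanishes on $A(H)$. Hence $\omega(a)=\ell_a(1)=0$. The Hahn--Banach theorem gives $a\in\rC(Y)\rtimes_r\Gamma$.
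\end{proof}

\section{Proofs of Theorem~\ref{thm:A} and Corollary~\ref{cor:B}}\label{sec:proof}

Until the end of the proof of Theorem~\ref{thm:A}, assume that $\Gamma/\Lambda$ acts topologically freely on every $X_{\hj}$. By Baire's theorem, the points of $X_{\hj}$ with stabilizer exactly $\Lambda$ are dense.

\subsection{One-coordinate slices}

For $\xi\in X_{\hj}$ and $f\in\rC(X)$, let $f^\xi=f(\cdot,\xi)\in\rC(X_j)\subset\rC(X)$.

We need two facts on $\rC^*$-simplicity, where the trivial group counts as $\rC^*$-simple. First, it passes to normal subgroups \cite[Theorem~1.4]{BKKO17}. Second, if $\Lambda$ is $\rC^*$-simple, $F\subset\Lambda\setminus\{e\}$ is finite and $\varepsilon>0$, there are $s_1,\ldots,s_r\in\Lambda$ with $\|r^{-1}\sum_iu_{s_its_i^{-1}}\|<\varepsilon$ for all $t\in F$ \cite{Ha17,Ke20}.

The following lemma plays the role of \cite[Lemma~4.2]{HLB26}.

\begin{lemma}\label{lem:slice}
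Suppose that $\Lambda$ is $\rC^*$-simple, and let $\mathcal D$ be an intermediate algebra. Then $f^\xi\in\mathcal D$ for all $f\in\rE(\mathcal D)$, $j\in N$ and $\xi\in X_{\hj}$.
\end{lemma}

\begin{proof}
The map $\xi\mapsto f^\xi$ is norm continuous, so we may assume that the stabilizer of $\xi$ is $\Lambda$. Write $f=\rE(d)$ with $d\in\mathcal D$, and fix $\varepsilon>0$.

Approximate $d$ within $\varepsilon$ by a finite Fourier sum with zeroth coefficient $f$. Conjugation by elements of $\Lambda$ fixes $\rC(X)$ pointwise and preserves both $\mathcal D$ and $\Gamma\setminus\Lambda$. A suitable average of such conjugations reduces the part of the sum supported on $\Lambda\setminus\{e\}$ to norm less than $\varepsilon$. We obtain a finite set $F\subset\Gamma\setminus\Lambda$ and an element
\[
b=f+\sum_{t\in F}f_tu_t
\qquad\text{with}\qquad
\operatorname{dist}(b,\mathcal D)<2\varepsilon.
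\]
Choose an open neighborhood $O\subset X_{\hj}$ of $\xi$ such that $tO\cap O=\varnothing$ for $t\in F$, and $|f-f^\xi|<\varepsilon$ on $X_j\times O$.

Let $\omega\in\mathcal A^*$ have norm one and vanish on $\mathcal D$. Write $\omega=\langle\rho(\cdot)v,w\rangle$, where $\rho$ is a unital representation and $v,w$ are unit vectors. Let $P$ be the spectral measure of $\rho|_{\rC(X_{\hj})}$. It commutes with $\rho(\rC(X))$, and $\rho(u_t)P(O)=P(tO)\rho(u_t)$. The choice of $O$ gives
\begin{equation}\label{eq:corner}
\|P(O)\rho(b-f^\xi)P(O)\|\leq\varepsilon.
\end{equation}
Apply Proposition~\ref{prop:recurrence} with $I=\{j\}$ to the probability measure
\[
\mu=\tfrac12\bigl(\|P(\cdot)v\|^2+\|P(\cdot)w\|^2\bigr).
\]
It yields $\gamma_l\in\Gamma$ with $p_j(\gamma_l)\to e$ and $\gamma_l\mu(O)\to1$. The second property means that $(1-P(O))\rho(u_{\gamma_l})v\to0$, and likewise for $w$. Hence \eqref{eq:corner} implies
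\[
\limsup_l|\omega(u_{\gamma_l}^*(b-f^\xi)u_{\gamma_l})|\leq\varepsilon.
\]
Since $\mathcal D$ is invariant under conjugation by $\Gamma$, we have $|\omega(u_{\gamma_l}^*bu_{\gamma_l})|\leq2\varepsilon$. Since $p_j(\gamma_l)\to e$, we have $u_{\gamma_l}^*f^\xi u_{\gamma_l}\to f^\xi$ in norm. Thus $|\omega(f^\xi)|\leq3\varepsilon$. By the Hahn--Banach theorem, $\operatorname{dist}(f^\xi,\mathcal D)\leq3\varepsilon$, and $\varepsilon$ was arbitrary.
\end{proof}

\subsection{Intermediate algebras from ideals}

\begin{lemma}\label{lem:ideal}
If $\Gamma$ is not $\rC^*$-simple, there is an intermediate algebra $\mathcal D$ with $\mathcal D\cap\rC(X)=\C1$ and $\rE(\mathcal D)=\rC(X)$.
\end{lemma}

\begin{proof}
Let $\mathcal I$ be a nonzero proper closed ideal of $\Cr(\Gamma)$. Let $\rE_\Lambda$ be the canonical faithful expectation of $\mathcal A$ onto $\rC(X)\rtimes_r\Lambda=\rC(X)\otimes\Cr(\Lambda)$. The closure $\mathcal J$ of $\rE_\Lambda(\mathcal I)$ is a nonzero ideal of $\Cr(\Lambda)$, invariant under conjugation by $\Gamma$.

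Choose $x\in X$ with stabilizer $\Lambda$. The states of $\mathcal A$ vanishing on $\mathcal I$ form a nonempty compact $\Gamma$-invariant set. As $X$ is a $\Gamma$-boundary, one of them, say $\psi$, restricts to $\delta_x$ on $\rC(X)$. Then $\rC(X)$ lies in the multiplicative domain of $\psi$, which forces $\psi(u_t)=0$ whenever $tx\neq x$. Therefore $\psi=\psi\circ\rE_\Lambda$ on $\Cr(\Gamma)$, and $\psi(\mathcal J)=0$.

The closed linear span $\widetilde{\mathcal J}$ of the elements $fyu_\gamma$, with $f\in\rC(X)$, $y\in\mathcal J$ and $\gamma\in\Gamma$, is an ideal of $\mathcal A$. Thus $\mathcal D=\Cr(\Gamma)+\widetilde{\mathcal J}$ is an intermediate algebra. The map $(\id\otimes\psi)\circ\rE_\Lambda$ is the identity on $\rC(X)$ and sends $\mathcal D$ into $\C1$. Hence $\mathcal D\cap\rC(X)=\C1$. On the other hand, if $y\in\mathcal J$ is positive with trace one, then $\rE(fy)=f$ for all $f\in\rC(X)$.
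\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that (a) holds or that $\Lambda$ is trivial. In both cases $\Lambda$ is $\rC^*$-simple. Given an intermediate algebra $\mathcal D$, define $\Gamma$-factors $Y_j$ by $\rC(Y_j)=\mathcal D\cap\rC(X_j)$, and put $Y=\prod_jY_j$. The algebras $\rC(Y_j)$ generate $\rC(Y)$, so
\[
\rC(Y)\subset\mathcal D\cap\rC(X)\subset\rE(\mathcal D).
\]
Let $f\in\rE(\mathcal D)$. By Lemma~\ref{lem:slice}, $f^\xi\in\rC(Y_j)$ for all $j$ and all $\xi\in X_{\hj}$. Thus $f$ does not change when one coordinate moves within a fiber of $X_j\to Y_j$. Moving the coordinates in turn shows that $f\in\rC(Y)$. This proves (c).

Clearly (c) implies (b), and (b) implies (a) by Lemma~\ref{lem:ideal}.

Now suppose that each $\Gamma\curvearrowright X_i$ factors through an (AP) group. Finite products preserve (AP) \cite[Theorem~1.15]{HK94}, so Theorem~\ref{thm:reconstruction} applies to $X$. If (c) holds and $\mathcal D,Y$ are as above, then
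\[
\rC(Y)\rtimes_r\Gamma\subset\mathcal D\subset\mathcal F_Y=\rC(Y)\rtimes_r\Gamma.
\]
The map in (d) is therefore surjective. It preserves order, and so does its left inverse $\mathcal D\mapsto(\mathcal D\cap\rC(X_j))_j$. This proves (d). Finally, (d) implies (b).
\end{proof}

\subsection{Rank-one boundary actions}

We use the classification of $2$-transitive groups due to Tits, in the form proved by Kramer \cite{Kr03}. Let a $\sigma$-compact locally compact group $H$ act continuously, faithfully and $2$-transitively on a compact space $Z$ that is not totally disconnected. Then $H$ is a Lie group whose identity component $H^\circ$ is simple, center-free and of finite index. Moreover, either $H^\circ$ has real rank one, or $Z$ is a projective space of dimension at least two on which $H^\circ$ acts by collineations.

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Each $X_i$ is infinite, compact and homogeneous, so it has no isolated points. Any ordered pair of distinct points is the pair of fixed points of a north--south element. Hence $X_i$ is extreme. By Proposition~\ref{prop:freeness}, $\Gamma$ acts topologically freely on every $X_{\hj}$.

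We check that each $\Gamma\curvearrowright X_i$ factors through an (AP) group. Weak amenability implies (AP) \cite[Theorem~1.12]{HK94}. In the tree case, the automorphism group of the tree is weakly amenable \cite{Sz91}. Otherwise, apply the classification above to $H=G_i/K_i$. A power $a$ of a north--south element lies in $H^\circ$. If $X_i$ were a projective space of dimension at least two, we could take a line missing the repelling point of $a$ and a hyperplane missing its attracting point. A large power of $a$ would make the line disjoint from the hyperplane, which is impossible. Thus $H^\circ$ has real rank one and is weakly amenable \cite{CH89}, and $H$ has (AP).

By (H1), a closed $\Gamma$-invariant equivalence relation on $X_i$ is $G_i$-invariant. By $2$-transitivity, it is the diagonal or all of $X_i\times X_i$. Theorem~\ref{thm:A}(d) now gives the classification.

For the last assertion, let $\Gamma$ be a lattice and let every $K_i$ be trivial. The kernel of $\Gamma\curvearrowright X_{\hj}$ is $\Gamma\cap G_j$. This discrete subgroup of $G_j$ is normal, by (H1). Any of its elements $t$ therefore has an open centralizer $U<G_j$. Suppose that $tx\neq x$ for some $x\in X_j$. The stabilizer of $x$ in $G_j$ is transitive on $X_j\setminus\{x\}$, so by Baire's theorem its open subgroup $U_x$ has open orbits there. But $U_x$ fixes $tx$, and $X_j$ has no isolated points. Hence $t=e$.
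\end{proof}

\section{Further applications}\label{sec:applications}

\subsection{Products of hyperbolic groups}

A locally compact group is \emph{hyperbolic} if it acts continuously, properly and cocompactly by isometries on a proper geodesic Gromov hyperbolic space. Let $G_i$ be hyperbolic and nonamenable, let $M_i$ be such a space and put $X_i=\partial M_i$. We use the following facts, for which see \cite{CCMT15}. The action on $M_i$ is of general type, so the pairs of fixed points of loxodromic elements are dense in $X_i\times X_i$. In particular, $X_i$ is an extreme boundary. The kernel $K_i$ is compact, and $G_i/K_i$ is either a finite extension of an adjoint simple Lie group of rank one or totally disconnected.

In both cases $G_i/K_i$ has (AP). The Lie case follows from \cite{CH89}. In the other case, the group acts properly and vertex-transitively on a locally finite hyperbolic graph. By \cite[Theorem~1]{Oz08}, there are finitely supported functions $f_l$ on the nonnegative integers, converging pointwise to $1$, such that the kernels $f_l(d(x,y))$ on this graph have uniformly bounded Schur norms. The functions $g\mapsto f_l(d(go,o))$ show that $G_i/K_i$ is weakly amenable.

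The converse direction below compares two boundary realizations of one unitary representation, a situation studied for free groups in \cite{HKS19}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
If (ii) holds, Proposition~\ref{prop:freeness} and Theorem~\ref{thm:A} give the classification, and hence (i).

Suppose that the kernel $\Gamma_j$ of $\Gamma\curvearrowright X_{\hj}$ is nontrivial for some $j$. We construct an intermediate algebra that is not preserved by $\rE$. The group $\Gamma_j$ is a discrete subgroup of $G_j\times\prod_{i\neq j}K_i$, so it acts properly on $M_j$.

Assume first that $\Gamma_j$ acts trivially on $X_j$. Then it is finite, and $z=|\Gamma_j|^{-1}\sum_{t\in\Gamma_j}u_t$ is a central projection of $\mathcal A$. The algebra $\mathcal D=\Cr(\Gamma)+(1-z)\mathcal A$ satisfies $\rE(\mathcal D)=\rC(X)$. If $f\in\mathcal D\cap\rC(X)$, then $zf\in\Cr(\Gamma)$, so $f$ is constant. This settles the first case.

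Assume now that $\Gamma_j$ acts nontrivially on $X_j$. By Lemma~\ref{lem:normal}, it is infinite and has no fixed point in $X_j$. By Gromov's classification of actions on hyperbolic spaces, it contains a loxodromic element $a$. Let $P_0=\{a^+,a^-\}$ be its pair of fixed points in $X_j$, and let $\mathcal P$ be the $\Gamma$-orbit of $P_0$.

We claim that a compact set of pairs of distinct points contains only finitely many members of $\mathcal P$. The displacement of $a$ is bounded on the union of the geodesics joining $a^-$ to $a^+$. If $\gamma P_0$ lies in the compact set, a geodesic with these endpoints meets a fixed ball. Hence $\gamma a\gamma^{-1}\in\Gamma_j$ moves the center of that ball by a bounded amount. Properness leaves finitely many possibilities for $\gamma a\gamma^{-1}$, and thus for $\gamma P_0$.

Distinct members of $\mathcal P$ are disjoint. Indeed, if $P\in\mathcal P$ shared exactly one point with $P_0$, then the pairs $a^lP$ would be distinct and would converge to $P_0$ as $l\to+\infty$ or as $l\to-\infty$, against the claim. It follows that the diagonal of $X_j$, together with the sets $P\times P$ for $P\in\mathcal P\setminus\{P_0\}$, is a closed equivalence relation. Its quotient is compact Hausdorff. Let $\Sigma$ be the setwise stabilizer of $P_0$ in $\Gamma$. Urysohn's lemma gives $f\in\rC(X_j)$ such that
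\[
f(a^+)\neq f(a^-),
\qquad
f(\gamma a^+)=f(\gamma a^-)\quad(\gamma\in\Gamma\setminus\Sigma).
\]

Let $\Sigma_0$ be the pointwise stabilizer of $P_0$ in $\Gamma_j$. It is normal in $\Sigma$. By properness it contains $\langle a\rangle$ with finite index, so it is amenable. Fix $\xi\in X_{\hj}$. The points $x^\pm=(a^\pm,\xi)$ are fixed by $\Sigma_0$. Define two covariant representations on $\ell^2(\Gamma/\Sigma_0)$ by
\[
\rho^\pm(\phi)\delta_{\gamma\Sigma_0}=\phi(\gamma x^\pm)\delta_{\gamma\Sigma_0},
\qquad
\rho^\pm(u_s)\delta_{\gamma\Sigma_0}=\delta_{s\gamma\Sigma_0}.
\]
The state of $\rho^\pm$ at the cyclic vector $\delta_{\Sigma_0}$ is the limit of the vector states of $\pi_{x^\pm}$ given by a F{\o}lner sequence of $\Sigma_0$. Thus $\rho^\pm$ are representations of the reduced crossed product, and
\[
\mathcal D=\{b\in\mathcal A\mid\rho^+(b)=\rho^-(b)\}
\]
is an intermediate algebra. The operator $\rho^+(f)-\rho^-(f)$ is multiplication by a nonzero function supported on $\Sigma/\Sigma_0$, and $a$ fixes this set pointwise. Hence $f(1-u_a)\in\mathcal D$, whereas $\rE(f(1-u_a))=f\notin\mathcal D$.
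\end{proof}

\subsection{Lattices without the approximation property}

\begin{example}\label{ex:so61}
Let $\Gamma=\SO_{6,1}(\Z[\sqrt2,1/3])$, defined by the form $x_1^2+\cdots+x_6^2-x_7^2$. It is a lattice in
\[
\SO(6,1)\times\SO(6,1)\times\SO_{6,1}(k),\qquad k=\Q_3(\sqrt2),
\]
by \cite[Theorem~I.3.2.5]{Ma91}. The form has Witt index three over $k$, so the last factor contains $\SL_3(k)$ as a closed subgroup. Hence $\Gamma$ fails (AP), by \cite{LdlS11} and \cite[Theorem~2.4]{HK94}.

The homomorphism $\Gamma\to\SO(6,1)^2$ is cofinite, and both of its components are injective with dense image. The action of $\SO(6,1)$ on $S^5$ is a faithful rank-one boundary action. By Corollary~\ref{cor:B}, there are exactly four $\rC^*$-algebras between $\Cr(\Gamma)$ and $\rC(S^5\times S^5)\rtimes_r\Gamma$. The same holds for every group between $\Gamma$ and $\SO_{6,1}(\Q(\sqrt2))$.
\end{example}

\begin{example}
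Let $G_1,G_2$ be connected, center-free, noncompact simple Lie groups, with $G_1$ of real rank one and $G_2$ of any rank. Let $\Gamma<G_1\times G_2$ be an irreducible lattice, and let $X_i$ be the Furstenberg boundary of $G_i$. Then $\Cr(\Gamma)$ is a maximal $\rC^*$-subalgebra of $\rC(X_1)\rtimes_r\Gamma$.

Indeed, both projections are injective and dense, and both actions $\Gamma\curvearrowright X_i$ are topologically free by analyticity. Let $\mathcal D\subset\rC(X_1)\rtimes_r\Gamma$ be an intermediate algebra. By Theorem~\ref{thm:A}(c), $\rE(\mathcal D)$ is contained in $\mathcal D$ and equals $\C1$ or $\rC(X_1)$. Theorem~\ref{thm:reconstruction}, applied to $Z=X_1$, completes the argument.
\end{example}

\section{The approximation hypothesis cannot be omitted}\label{sec:counterexample}

We now prove Theorem~\ref{thm:D}. Osajda constructed a finitely generated residually finite group $\Delta$ without property~A \cite{Os18}. By a theorem of Roe and Willett \cite{RW14}, the uniform Roe algebra $\ell^\infty(\Delta)\rtimes_r\Delta$ contains a noncompact operator $z$ whose matrix entries vanish at infinity. Thus
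\begin{equation}\label{eq:ghost}
z_\delta\in c_0(\Delta)\quad(\delta\in\Delta),
\qquad
z\notin c_0(\Delta)\rtimes_r\Delta.
\end{equation}
We place $\Delta$ inside an irreducible lattice, and then transport $z$ to a boundary crossed product.

\subsection{A lattice acting on two trees}

Write $\F(S)$ for the free group on a set $S$. We define finite sets $C_1,A_1,C_2,A_2,\ldots$ in this order. At each stage we put $B_l=\Delta\times C_l$, with $\Delta$ acting by left translation on the first coordinate. Let $C_1$ be a point. Once $C_1,\ldots,C_m$ are chosen, consider
\[
V_m=\F(B_1\sqcup\cdots\sqcup B_m)\rtimes\Delta\cong\F(C_1\sqcup\cdots\sqcup C_m)*\Delta.
\]
This group is residually finite. It is generated by a fixed finite generating set of $\Delta$ and the sets $\{e\}\times C_l$. Let $A_m$ be a finite quotient of $V_m$ into which the ball of radius $m$ injects, regarded as a $V_m$-set. Similarly, let $C_{m+1}$ be a finite quotient of $\F(A_1\sqcup\cdots\sqcup A_m)$ into which the ball of radius $m$ injects. A letter $a\in A_1\sqcup\cdots\sqcup A_m$ permutes $B_{m+1}$ by
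\[
a\cdot(\delta,c)=(\delta,(\delta^{-1}\cdot a)c).
\]

Put $A=\bigsqcup_mA_m$ and $B=\bigsqcup_lB_l$. Let $\Gamma_0$ be the group generated by $A\sqcup B$, with one relation for each pair $(a,b)\in A_m\times B_l$:
\begin{equation}\label{eq:relations}
bab^{-1}=b\cdot a\quad\text{if }l\leq m,
\qquad
aba^{-1}=a\cdot b\quad\text{if }l>m.
\end{equation}
Each word $b^{\pm1}a^{\pm1}$ occurs at exactly one corner of these square relators, read in either direction. Thus the link of the vertex of the presentation complex is the complete bipartite graph on $A^{\pm1}$ and $B^{\pm1}$. By \cite{Wi07}, the universal cover is the product $T_A\times T_B$ of the Cayley trees of $\F(A)$ and $\F(B)$; see also \cite{BM00}. In particular, every element of $\Gamma_0$ factors uniquely as a product in $\F(A)\F(B)$.

The action of $\Delta$ on $A\sqcup B$ permutes the relations \eqref{eq:relations}. Set
\[
\Gamma=\Gamma_0\rtimes\Delta,
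\qquad
\Gamma_A=\F(A),
\qquad
\Gamma_B=\F(B)\rtimes\Delta=\bigcup_mV_m.
\]
Then $\Gamma=\Gamma_A\Gamma_B$ and $\Gamma_A\cap\Gamma_B=\{e\}$. The group $\Gamma$ acts on both trees. The stabilizers of their base vertices, both denoted by $o$, are $\Gamma_B$ in $T_A$ and $\Gamma_A\rtimes\Delta$ in $T_B$. Let $G_1$ and $G_2$ be the closures of the images of $\Gamma$ in $\Aut(T_A)$ and $\Aut(T_B)$, for the topology of pointwise convergence.

Give a letter of $A_m$ the \emph{type} $m$, and a letter $(\delta,c)\in B_l$ the type $(\delta,l)$. Opposite sides of each square have the same type and the same direction. Hence the edges of both trees carry types and orientations preserved by $\Gamma_0$. Each vertex meets finitely many edges of each type. The group $\Delta$ preserves orientations, fixes the types in $T_A$, and translates the first entry of the types in $T_B$. The quotient map $\Gamma\to\Delta$ therefore extends to a continuous homomorphism $\theta:G_2\to\Delta$ describing the action on types. For a vertex $v$ of $T_B$, let $\mathsf e(v,\delta)$ be the unique outgoing edge of type $(\delta,1)$.

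\begin{lemma}\label{lem:lattice}
The groups $G_1,G_2$ are second countable, locally compact and totally disconnected. The group $\Gamma$ embeds in each of them, and it is a cocompact lattice in $G_1\times G_2$.
\end{lemma}

\begin{proof}
The group $\Gamma_B$ fixes $o\in T_A$ and preserves types, so its orbits in $T_A$ are finite. The stabilizer of $\mathsf e(o,e)$ in $\Gamma$ is $\Gamma_A$, whose orbits in $T_B$ are finite for the same reason. Hence the closures $U_1$ of $\Gamma_B$ in $G_1$ and $U_2$ of $\Gamma_A$ in $G_2$ are compact open subgroups. As the trees are countable, this proves the first assertion.

Since $\Gamma=\Gamma_A\Gamma_B$ with trivial intersection, $\Gamma$ acts simply transitively on
\[
G_1/U_1\times G_2/U_2=\Gamma/\Gamma_B\times\Gamma/\Gamma_A.
\]
It is therefore a cocompact lattice.

The kernel of the action on $T_A$ lies in $\Gamma_B$. By \eqref{eq:relations}, an element of $V_m$ permutes the neighbors of $o$ indexed by $A_m$ according to its given action on $A_m$. A nontrivial element of $\Gamma_B$ acts nontrivially on $A_m$ for all large $m$, so the kernel is trivial. Likewise, the kernel of the action on $T_B$ lies in $\Gamma_A$, and a nontrivial element of $\Gamma_A$ moves the neighbors of $o$ indexed by $\{e\}\times C_{m+1}$ for all large $m$.
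\end{proof}

\subsection{The boundaries}

Removing an edge from a tree splits its set of ends into two parts, which we call \emph{shadows}. Let $X_1$ be the spectrum of the unital $\rC^*$-subalgebra of $\ell^\infty(\partial T_A)$ generated by the indicator functions of shadows. Define $Y$ in the same way from $T_B$.

Choose a separable $\Delta$-invariant unital $\rC^*$-algebra $\mathcal E$ with $c_0(\Delta)\subset\mathcal E\subset\ell^\infty(\Delta)$ and $z\in\mathcal E\rtimes_r\Delta$. Let $\Omega(v,\delta)$ be the shadow toward which $\mathsf e(v,\delta)$ points. For fixed $v$, these shadows are pairwise disjoint. For $\phi\in\mathcal E$, put
\[
F_{v,\phi}=\sum_{\delta\in\Delta}\phi(\delta)1_{\Omega(v,\delta)}\in\ell^\infty(\partial T_B).
\]
Let $X_2$ be the spectrum of the $\rC^*$-algebra generated by $\rC(Y)$ and all the functions $F_{v,\phi}$.

\begin{lemma}\label{lem:boundaries}
For $i=1,2$, the space $X_i$ is a metrizable extreme $G_i$-boundary on which $\Gamma$ acts topologically freely.
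\end{lemma}

\begin{proof}
The defining algebras are separable. They are $G_i$-invariant, since $g\cdot F_{v,\phi}=F_{gv,\theta(g)\cdot\phi}$. Each generator has an open stabilizer, so the actions are continuous. The set of ends embeds densely in $X_i$. In particular, $X_i$ is infinite, and $\Gamma$ acts faithfully on it by Lemma~\ref{lem:lattice}.

Given an end, any finite set of generators is constant on a sufficiently small shadow containing it. Thus every nonempty open subset of $X_i$ contains the clopen set defined by some shadow. Taking complements, every proper closed subset is contained in such a set. A nonabelian free group can translate any shadow of its Cayley tree into any other. Hence every proper closed subset of $X_i$ can be translated into every nonempty open set. As $X_i$ is infinite, every probability measure gives mass arbitrarily close to one to some proper closed subset. So $X_i$ is an extreme boundary. Topological freeness follows from Proposition~\ref{prop:freeness}.
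\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
By Lemmas~\ref{lem:lattice} and~\ref{lem:boundaries}, it remains to find the intermediate algebra. View $Y$ as a factor of $X=X_1\times X_2$. Then $\mathcal F_Y$ is an intermediate algebra with $\rE(\mathcal F_Y)=\rC(Y)$. If it were a crossed product, it would equal $\rC(Y)\rtimes_r\Gamma$. We show that it does not.

The map $\iota:\mathcal E\to\rC(X_2)$, $\phi\mapsto F_{o,\phi}$, is a $\Delta$-equivariant $*$-homomorphism that sends $c_0(\Delta)$ into $\rC(Y)$. Let
\[
\widetilde z=(\iota\rtimes_r\Delta)(z)\in\rC(X_2)\rtimes_r\Delta\subset\mathcal A.
\]
By \eqref{eq:ghost}, we have $\widetilde z\in\mathcal F_Y$.

Fix an end $\xi\in\Omega(o,e)$, and define a $\Delta$-equivariant $*$-homomorphism $r:\rC(X_2)\to\ell^\infty(\Delta)$ by $r(f)(\delta)=f(\delta\xi)$. Since $\delta\xi\in\Omega(o,\delta)$, the map $r\circ\iota$ is the identity on $\mathcal E$. The rays from $o$ to the ends $\delta\xi$ begin with pairwise distinct edges. A shadow therefore contains at most one of these ends, or all but at most one. Hence $r(\rC(Y))\subset c_0(\Delta)+\C1$.

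Suppose that $\widetilde z\in\rC(Y)\rtimes_r\Gamma$. Applying the conditional expectation associated with the subgroup $\Delta$ gives $\widetilde z\in\rC(Y)\rtimes_r\Delta$. Consequently,
\[
z=(r\rtimes_r\Delta)(\widetilde z)\in(c_0(\Delta)+\C1)\rtimes_r\Delta
=c_0(\Delta)\rtimes_r\Delta+\Cr(\Delta).
\]
Write $z=z'+z''$ accordingly. The Fourier coefficients of $z''$ are constant and lie in $c_0(\Delta)$, so $z''=0$. This contradicts \eqref{eq:ghost}.
\end{proof}

\end{document}
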